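# The subpacketization needed for sum-DoF $t_T+t_R$ in cache-aided interference networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a cache-aided interference network with $K$ receivers, receiver caching parameter $t$ and transmitter caching parameter $L$. We study the least number $F^*$ of packets per file with which a one-shot linear scheme of the standard type attains sum-DoF $t+L$. We determine $F^*$ exactly throughout the range of the hypercube theorem of Zhang, Woolsey and Ji. For all parameters we prove
$$\binom{K/L}{t/L}\le F^*\le K^5\binom{K/L}{t/L}.$$
In particular, the Lampiris–Elia scheme is exactly optimal whenever it is defined. For fixed $t$ and $L$ we prove $F^*=\Theta(K^{\lceil t/L\rceil})$.

## 1. Model, previous work and results

### 1.1 Model

We use the model of [1, 2]. There are $K_T$ transmitters, $K$ receivers (users) and $N\ge K$ files. Each file has $F$ equal packets. A transmitter stores at most $M_TF$ packets and a user at most $M_RF$, where $M_T,M_R\le N$. Throughout,
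$$L=t_T=K_TM_T/N,\qquad t=t_R=KM_R/N$$
are positive integers with $t+L\le K$. The channel is generic: every square submatrix of the channel matrix is invertible.

Delivery proceeds in blocks. In a block, each user in some set $B$ receives one requested, uncached packet. That packet is sent with a beamforming vector supported on the transmitters storing it. It must have a nonzero coefficient at its intended user, and a zero coefficient at every other user of $B$ that does not cache it. The *sum-DoF* is the number of deliveries divided by the number of blocks, for the worst demand. Requests by different users count separately.

Call a scheme *regular* if:

- **(R1)** the set $T_f$ of users caching the $f$-th packet of a file does not depend on the file;
- **(R2)** no packet is stored at more than $L$ transmitters.

The schemes of [1, 2] are regular. The $L$-antenna broadcast channel is the case $K_T=L$, where (R2) is automatic. Every scheme given by a multiple-antenna placement delivery array [5, 6] is regular.

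Let $F^*(K,t,L)$ be the least $F$ for which a regular scheme attains sum-DoF $t+L$ when $M_T$ is an integer. Lemma 5 shows that this depends only on $K,t,L$, and also handles nonintegral $M_T$.

### 1.2 Previous results

Theorem 1 of Zhang, Woolsey and Ji [1] assumes that $D=K/t$, $\delta=L/t$ and $N/M_T$ are integers, with $D\ge\delta+1$. It attains sum-DoF $t+L$ with
$$F=\Big(\frac N{M_T}\Big)^{L}D^{t}\binom{D-2}{\delta-1}\binom{D-1}{\delta}^{t-1}\frac{(\delta!)^t}{\delta}(t-1)!. \tag{1}$$

Better constructions are known for the multi-antenna channel, and they transfer to interference networks by Lemma 5. The best ones I know are listed below, with $c=\gcd(K,t,L)$. See also the 2026 summary in [8, Table I].

| Source | Condition | $F$ |
|---|---|---|
| Lampiris–Elia [3] | $L$ divides $K$ and $t$ | $\binom{K/L}{t/L}$ |
| Salehi et al. [4] | $t\le L$ | $K(t+L)/c^2$ |
| Yang et al. [5] | $j<L$ divides $K$ and $t$ | $\frac{t+L}{\gcd(j,L)}\binom{K/j}{t/j}$ |
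| Namboodiri et al. [6] | $K=t+L$; or $t\le L$ and $t+L$ divides $K-t$ | $K/c$ |
| [6], as tabulated in [8] | none | $\frac{t+L}{c}\binom{K/c}{(t+L)/c}$ |

When $t+1$ divides $t+L$, Mohajer and Bergel [7] work with $\binom Kt$ packets by serving disjoint multicast groups simultaneously.

If $t>L$, $K\ge2t+L$ and $\gcd(K,t)=1$, all these constructions need at least $\binom Kt$ packets.

For $L=1$, Yan et al. [10] proved the lower bound $\binom Kt$. For $L\ge2$, I know of no earlier lower bound beyond divisibility conditions.

### 1.3 New results

**Theorem 1 (the exact answer in the range of [1]).** Let $K=Dt$ and $L=\delta t$, with integers $\delta\ge1$ and $D\ge\delta+1$. A regular scheme with sum-DoF $t+L$ and $F$ packets exists if and only if
$$D\mid F,\qquad (\delta+1)\mid F(D-1),\qquad M_TF\in\mathbb Z.$$
In particular,
$$F^*=\frac{D(\delta+1)}{\gcd(\delta+1,\;D(D-1))}.$$

The best previous bound valid throughout this range is $D(\delta+1)$, from [4]. For $(K,t,L)=(24,4,8)$, formula (1) exceeds $2\cdot10^8$, the scheme of [4] uses $18$ packets, and the optimum is $6$.

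For general parameters, put
$$\beta=\binom{K/L}{t/L}=\frac{\Gamma(1+K/L)}{\Gamma(1+t/L)\,\Gamma(1+(K-t)/L)}.$$

**Theorem 2 (converse).** For all $K,t,L$, we have $F^*\ge\beta$. Consequently $F^*=\binom{K/L}{t/L}$ whenever $L$ divides $K$ and $t$, and the scheme of [3] is exactly optimal.

**Theorem 3 (construction without divisibility assumptions).** For all $K,t,L$, we have $F^*\le K^5\beta$.

For fixed $L$, Stirling's formula now gives
$$\log_2F^*=\frac KL\,h(t/K)+O(\log K),$$
where $h$ is the binary entropy function. In the coprime case above, the previous exponent was $K\,h(t/K)$.

**Theorem 4 (the exact polynomial degree).** Let $m=\lceil t/L\rceil$. There is a constant $C(t,L)$ such that, for all $K\ge t+L$,
$$t^{-m(m+1)/2}\Big(\frac{K-t}{t+L}\Big)^m\le F^*\le C(t,L)\,K^m.$$

In the coprime case above, the previous degree was $t$.

The lower bounds concern regular schemes attaining sum-DoF $t+L$ exactly. Remark 6 gives a version without (R1).

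## 2. Reduction to a combinatorial design

A *$(K,t,L)$-design with $F$ rows* consists of the following.

- There are $t$-subsets $T_1,\dots,T_F$ of the user set $[K]$, called *rows*. Repetitions are allowed, and each user lies in exactly $Ft/K$ rows.
- The *deliveries*, meaning the pairs $(f,u)$ with $u\notin T_f$, are partitioned into *blocks*. Each block has $t+L$ deliveries with distinct users. If $B$ is its set of users, then $T_f\subset B$ for each of its deliveries $(f,u)$.

Different blocks may have the same user set. The number of blocks is
$$S=\frac{F(K-t)}{t+L}. \tag{2}$$

The next lemma uses standard arguments. The counting is as in [2, 5, 9], and the cyclic transmitter placement follows [3].

**Lemma 5.** A regular scheme has sum-DoF at most $t+L$. One with sum-DoF $t+L$ and $F$ packets exists if and only if $M_TF\in\mathbb Z$ and a $(K,t,L)$-design with $F$ rows exists.

*Proof.* Take a regular scheme and a demand for distinct files. Let $t_f=|T_f|$. The mean $\bar t$ of these numbers is at most $t$.

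A nonzero beamforming vector supported on $\ell$ transmitters has a zero coefficient at no more than $\ell-1$ users. Thus, if $(f,u)$ is delivered in a block $B$ and its packet is stored at $\ell$ transmitters,
$$|B|\le \ell+|B\cap T_f|\le L+t_f.$$
The number of blocks is the sum of $1/|B|$ over all deliveries. By convexity it is at least
$$\sum_f\frac{K-t_f}{L+t_f}\ge F\,\frac{K-\bar t}{L+\bar t}.$$
There are $F(K-\bar t)$ deliveries, so the sum-DoF is at most $L+\bar t\le L+t$.

Suppose equality holds. Strict convexity gives $t_f=t$ for all $f$, so every user's cache is full. Moreover, every delivery has $|B|=t+L$, $T_f\subset B$ and $\ell=L$. We therefore have a design. Every packet is delivered under some demand for distinct files, so every packet is stored at exactly $L$ transmitters. Since $NFL=K_TM_TF$, all transmitter caches are full, and $M_TF$ is an integer.

Conversely, take a design and suppose $M_TF\in\mathbb Z$. The users in $T_f$ cache packet $f$ of every file. Number the library's packets $0,\dots,NF-1$, and store packet $j$ at transmitters $jL,\dots,jL+L-1\pmod{K_T}$. Each transmitter stores exactly $M_TF$ packets.

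For a delivery $(f,u)$ in a block $B$, the set $B\setminus T_f$ has $L$ users, including $u$. Inverting an $L\times L$ channel submatrix gives a beamformer with coefficient $1$ at $u$ and $0$ at the other $L-1$ users. ∎

Thus $F^*$ is the least number of rows of a design. Nonintegral $M_T$ costs a factor of at most $K_T$, by repeating the design.

**Remark 6.** Without (R1), a scheme attaining $t+L$ still satisfies $NF\ge F^*$. Treat all $NF$ packets as rows, and apply the counting above jointly to the $N$ demands in which user $u$ requests file $u+j\pmod N$, for $0\le j<N$. This yields a design with $NF$ rows.

The constraints of a design can be checked one user at a time.

**Lemma 7.** Let $\mu\neq0$ and $\nu$ be nonnegative integer weights on the $t$-subsets and the $(t+L)$-subsets of $[K]$, respectively. Suppose that:

1. $\sum_{T\ni u}\mu(T)$ does not depend on $u$;
2. for every $u$, the restriction of $\mu$ to sets missing $u$ can be fractionally transported onto the restriction of $\nu$ to sets containing $u$, moving mass only from a set to a superset.

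Then there is a design with $\sum_T\mu(T)$ rows.

*Proof.* Take $\mu(T)$ rows equal to $T$ and $\nu(B)$ blocks with user set $B$. By integrality of network flows, each transport can be chosen integral. For each $u$ it then gives an inclusion-respecting bijection from rows missing $u$ to blocks containing $u$. Put $(f,u)$ in the block matched to $f$. ∎

Every design provides such bijections. Taking complements and exchanging rows with blocks gives the following.

**Duality.** If $K>t+L$, a $(K,t,L)$-design with $S$ blocks yields a $(K,K-t-L,L)$-design with $S$ rows.

## 3. Proof of Theorem 1

In a design, $Ft/K=F/D$ and $S=F(D-1)/(\delta+1)$ are integers. Together with Lemma 5, this proves necessity.

For sufficiency, write $F=\lambda D$ and $k=\delta+1$. Then $2\le k\le D$ and $k\mid\lambda D(D-1)$. It suffices to construct a $(D,1,\delta)$-design with $\lambda D$ rows. Replacing each user by $t$ copies, as in [3, 6], then gives a $(Dt,t,\delta t)$-design.

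Take user set $\mathbb Z_D$ and $\lambda$ rows equal to $\{v\}$ for each $v$. Consider the complete multigraph with $\lambda$ edges between each pair of users. Each edge $uv$ represents two deliveries: "$u$ from $v$" (a row $\{v\}$ delivered to $u$) and "$v$ from $u$". A block is a set of $k$ deliveries with distinct recipients in which every source is also a recipient.

**Case $k=D$.** For each $j=1,\dots,D-1$, use $\lambda$ blocks in which every $u$ receives from $u+j$.

**Case $k<D$, $k$ even.** We serve disjoint pairs together, as in [7]. Colour the $i$-th copy of the edge $uv$ by $(i,u+v)$. This is a proper edge colouring using at most $\lambda D$ colours. Add empty colour classes until there are $S=\lambda D(D-1)/k\ge\lambda D$ classes.

If two classes differ in size by at least two, their union has a path component with one more edge from the larger class. Swapping colours on that path decreases the sum of the squared class sizes. Repeating this gives $S$ matchings, each with $k/2$ edges. The $k$ deliveries of each matching form a block.

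**Case $k<D$, $k$ odd.** Here $k\mid\lambda\binom D2$. We use Tarsi's theorem [11]:

> If $k\le D-1$ and $k\mid\lambda\binom D2$, the $\lambda$-fold complete multigraph on $D$ vertices decomposes into simple paths with $k$ edges.

For each path $v_0v_1\cdots v_k$, form two blocks:

- $v_0$ from $v_1$, together with $v_i$ from $v_{i-1}$ for $1\le i\le k-1$;
- $v_k$ from $v_{k-1}$, together with $v_i$ from $v_{i+1}$ for $1\le i\le k-1$.

Both are valid blocks, and they partition the $2k$ deliveries of the path. ∎

## 4. Proof of Theorem 2

We bound the number of rows containing a set $X$ by downward induction on $|X|$, averaging over the next user added to $X$. This style of induction is familiar from Schrijver's proof of Brégman's inequality [12]. The main step is an inequality for a single block.

Put $a=K-t$. For $x\ge0$ define
$$g(x)=x\ln(1+a/x),\qquad W(x)=\ln\binom{(a+x)/L}{x/L},$$
with $g(0)=0$. Then $W(0)=0$ and $W(t)=\ln\beta$. Euler's product for $\Gamma$ gives
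$$\binom{\xi+\zeta}{\xi}=\prod_{i\ge1}\frac{(i+\xi)(i+\zeta)}{i(i+\xi+\zeta)}\qquad(\xi,\zeta\ge0). \tag{3}$$
This expression is nondecreasing in both $\xi$ and $\zeta$. We have $g=\int_0^ag_s\,ds$ and, by (3), $W=\int_0^aW_s\,ds$, where
$$g_s(x)=\frac{x}{x+s},\qquad W_s(x)=\sum_{i\ge1}\Big(\frac1{s+iL}-\frac1{s+x+iL}\Big).$$
In particular, $g$ is increasing and concave.

### 4.1 The block inequality

**Lemma 8.** Let $A\subseteq B$ be finite sets, and for each $w\in A$ let $M_w$ be an $L$-subset of $B$. For $w\in A$ and $v\in B$, put
$$d=|A|,\qquad d_w=|A\setminus M_w|,$$
$$c_v=|\{u\in A:v\in M_u\}|,\qquad e_{wv}=|\{u\in A\setminus M_w:v\in M_u\}|.$$
Then
$$\sum_{w\in A}\ \sum_{v\in B\setminus M_w}\big[W(d_w)-W(d_w-e_{wv})\big]\le\sum_{v\in A}g(d-c_v).$$

*Proof.* It suffices to prove the inequality with $W_s,g_s$ in place of $W,g$, for each $s>0$. Call its left and right sides $\Lambda$ and $\Pi$. Put
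$$b_w=|A\cap M_w|\le L,\qquad R=d+s,$$
$$x_w=R-b_w=d_w+s,\qquad y_v=R-c_v\ge s.$$
The definitions give
$$c_v-b_w\le e_{wv}\le\min(c_v,d_w),\qquad \sum_{v\in B}e_{wv}=Ld_w. \tag{4}$$

*The right side.* For $0\le c\le d$,
$$g_s(d)-g_s(d-c)=\frac{sc}{R(R-c)}.$$
Apply this with $c=c_v$ for $v\in A$, and with $c=b_w$ for $w\in A$. The numbers $c_v$ and $b_w$ count the pairs $(w,v)\in A^2$ with $v\in M_w$ according to their second and first entries, respectively. Hence
$$\Pi=\sum_w\frac{d_w}{x_w}-\sum_w\sum_{v\in A\cap M_w}\frac sR\Big(\frac1{y_v}-\frac1{x_w}\Big).$$
Since $x_w-y_v=c_v-b_w\le e_{wv}$,
$$\Pi\ge\sum_w\frac{d_w}{x_w}-\sum_w\sum_{v\in A\cap M_w}\frac{s\,e_{wv}}{R\,x_wy_v}. \tag{5}$$

*The left side.* Writing $x=x_w$ and $e=e_{wv}$, the corresponding summand of $\Lambda$ is
$$\Delta_{wv}=e\sum_{i\ge1}\frac1{(x-e+iL)(x+iL)}. \tag{6}$$

**Case 1: $R\ge L$.** If $e\le L$, use $x-e+iL\ge x+(i-1)L$ in (6). Telescoping gives $\Delta_{wv}\le e/(Lx)$. If $e\ge L$, use $x+iL\ge x-e+(i+1)L$ to get $\Delta_{wv}\le e/(L(x-e+L))$. In both cases,
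$$\Delta_{wv}\le\frac e{Lx}+\frac{e\max(e-L,0)}{Lx(x-e+L)}. \tag{7}$$

Define
$$\sigma_v=\sum_{w:\,v\in M_w}\frac{e_{wv}}{Lx_w}.$$
By (4), the first terms of (7), summed over all $w$ and all $v\notin M_w$, total $\sum_wd_w/x_w-\sum_{v\in B}\sigma_v$.

For fixed $v$, let $E_v$ be the sum of the second terms of (7) over the $d-c_v$ indices $w$ with $v\notin M_w$. We claim that
$$E_v\le\frac{d-c_v}{y_v}\,\sigma_v. \tag{8}$$
If $c_v\le L$, then $E_v=0$. Suppose $c_v>L$, so that $R>L$. We have $e_{wv}\le c_v$, $x_w\ge R-L$ and $x_w-e_{wv}+L\ge y_v$. Therefore
$$E_v\le\frac{d-c_v}{y_v}\cdot\frac{c_v(c_v-L)}{L(R-L)}.$$
On the other hand, $(c_v-b)/(R-b)$ decreases in $b$ on $[0,L]$. So (4) gives
$$\sigma_v\ge\sum_{w:\,v\in M_w}\frac{c_v-b_w}{L(R-b_w)}\ge\frac{c_v(c_v-L)}{L(R-L)}.$$
This proves (8). As $1-(d-c_v)/y_v=s/y_v$, we obtain
$$\Lambda\le\sum_w\frac{d_w}{x_w}-\sum_{v\in B}\frac{s}{y_v}\sigma_v.$$
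By (5) and $R\ge L$, this is at most $\Pi$.

**Case 2: $R<L$.** Now $x<L$, so $x+iL\ge(i+1)(x+L)/2$ for $i\ge1$. Also $x-e+iL\ge iL$. Thus (6) gives
$$\Delta_{wv}\le\frac{2e}{L(x+L)}.$$
Indices $w$ with $d_w=0$ contribute nothing to $\Lambda$ or to the right side of (5), so we omit them. For the others, set
$$o_w=\frac1{d_w}\sum_{v\in A\cap M_w}e_{wv}\in[0,b_w].$$
Using (4), (5) and $s\le y_v$, we get
$$\Lambda\le\sum_wd_w\,\frac{2(1-o_w/L)}{x_w+L},\qquad \Pi\ge\sum_wd_w\,\frac{1-o_w/R}{x_w}.$$
It remains to show, with $b=b_w$ and $x=R-b$, that
$$\frac{2(1-o/L)}{x+L}\le\frac{1-o/R}{x}\qquad(0\le o\le b).$$
Both sides are affine in $o$, so it suffices to check the endpoints. At $o=0$ the inequality is $x\le L$. At $o=b$ it is
$$2R(L-b)\le LR+L(L-b),$$
which holds because $R$ and $L-b$ both lie in $[0,L]$. ∎

### 4.2 The induction

Fix a design. For a block $B$ and $w\in B$, let $T_{B,w}$ be the row delivered to $w$ in that block. For $X\subseteq[K]$, let $n(X)$ be the number of rows containing $X$. Define
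$$A_B(X)=\{w\in B:X\subseteq T_{B,w}\},$$
$$\Phi(X)=\sum_B\ \sum_{w\in A_B(X)}W\big(|A_B(X)\cap T_{B,w}|\big).$$
Each row is delivered to exactly $a$ users, so
$$\sum_B|A_B(X)|=a\,n(X). \tag{9}$$

We claim that for all $X$ with $|X|\le t$,
$$\Phi(X)\le a\,n(X)\ln n(X), \tag{10}$$
where $0\ln0=0$.

Suppose $|X|=t$. Each $w\in A_B(X)$ has $T_{B,w}=X$. Also $A_B(X)\cap X=\emptyset$, because $u\notin T_{B,u}$. Thus $\Phi(X)=0$ and (10) holds.

Now let $j=t-|X|>0$, and assume (10) for larger sets. We may assume $n:=n(X)>0$. For $v\notin X$, write $X+v=X\cup\{v\}$ and $n_v=n(X+v)$. Then $\sum_{v\notin X}n_v=jn$.

Apply Lemma 8 in each block, with $A=A_B(X)$ and $M_w=B\setminus T_{B,w}$. In the notation of that lemma,
$$|A_B(X+v)|=d-c_v,\qquad |A_B(X+v)\cap T_{B,w}|=d_w-e_{wv}.$$
A given $w\in A_B(X)$ lies in $A_B(X+v)$ for exactly $j$ users $v\notin X$, namely those in $T_{B,w}\setminus X$. For $v\in X$ we have $e_{wv}=0$. Summing the lemma over all blocks therefore gives
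$$j\,\Phi(X)-\sum_{v\notin X}\Phi(X+v)\le\sum_{v\notin X}\ \sum_{B:\,v\in A_B(X)}g\big(|A_B(X+v)|\big). \tag{11}$$

Fix $v\notin X$. The inner sum has exactly $n-n_v$ terms, one for each row containing $X$ and missing $v$. By (9), the arguments of $g$ in it sum to at most $an_v$. Since $g$ is increasing and concave, the inner sum is at most
$$(n-n_v)\,g\Big(\frac{an_v}{n-n_v}\Big)=an_v\ln\frac n{n_v}.$$
When $n_v\in\{0,n\}$, the inner sum and this final bound are both zero. Combining this with (11) and the induction hypothesis,
$$j\,\Phi(X)\le\sum_{v\notin X}an_v\Big(\ln n_v+\ln\frac n{n_v}\Big)=j\,an\ln n.$$
This proves (10).

Finally, $\Phi(\emptyset)=aF\,W(t)$ and $n(\emptyset)=F$. So (10) gives $\ln F\ge W(t)=\ln\beta$. When $L$ divides $K$ and $t$, the scheme of [3] attains this value. ∎

## 5. Proof of Theorem 3

### 5.1 Boundary cases

By (3), $\beta\ge1$.

- If $t\le L$, the cyclic scheme of [4] gives a design with at most $K(t+L)\le K^2$ rows. By (2), it also has at most $K^2$ blocks.
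- If $1\le K-t-L\le L$, apply duality to the cyclic $(K,K-t-L,L)$-design. The result has at most $K^2$ rows.
- If $K=t+L$, take the $K$ cyclic intervals of length $t$ as rows, and $L$ blocks with user set $[K]$. Lemma 7 applies.

From now on, assume $t>L$ and $K>t+2L$.

### 5.2 Random prefixes

Write $K=nL+z$ with $0\le z<L$, and put $K'=nL$. Set aside a set $Z$ of $z$ users. Divide the others into $n$ groups of size $L$, each with a fixed cyclic order.

List these $K'$ users randomly as follows. Order the groups uniformly at random, and list each group cyclically from an independent uniform starting point. Let $P_j$ be the set of the first $j$ users. The position of any fixed $u\notin Z$ is uniform on $[1,K']$. All intervals below are intervals of integers.

**Lemma 9.** Let $u\notin Z$ and $0\le j\le K'-L$. Let $I\subseteq(j,K']$ and $I'\subseteq[1,j+L]$ each have at least $L$ elements. Then $P_j$, conditioned on the position of $u$ lying in $I$, can be coupled with $P_{j+L}$, conditioned on that position lying in $I'$, so that the first set is contained in the second.

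*Proof.* Let $G$ be the group of $u$. The list obtained by deleting $G$ is independent of the position of $u$. Use the same such list on both sides, and let $O_j$ be its first $j$ users.

Write $j=qL+r$ with $0\le r<L$. Call $i\in I$ exceptional if $i\le(q+1)L$. Call $i'\in I'$ exceptional if $i'>(q+1)L$. These events have probabilities at most $(L-r)/L$ and $r/L$. We can therefore couple the two positions so that they are never both exceptional.

If $i'$ is not exceptional, the second set is $G\cup O_j$, which contains the first. If $i'$ is exceptional, the second set contains $O_j$. In that case $i$ is not exceptional, so the first set equals $O_j$. ∎

### 5.3 Rows and blocks

Define a random $t$-set $T$ and a random $(t+L)$-set $B$ by
$$T=\begin{cases}P_t&\text{with probability }(K-t)/K\quad\text{(type 0)},\\ Z\cup P_{t-z}&\text{with probability }t/K\quad\text{(type 1)},\end{cases}$$
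$$B=\begin{cases}P_{t+L}&\text{with probability }(K-t-L)/K\quad\text{(type 0)},\\ Z\cup P_{t+L-z}&\text{with probability }(t+L)/K\quad\text{(type 1)}.\end{cases}$$
For $u\notin Z$,
$$\Pr(u\in T)=\frac{(K-t)t+t(t-z)}{KK'}=\frac tK.$$
The same value holds for $u\in Z$. Likewise, $\Pr(u\in B)=(t+L)/K$ for every $u$.

We now couple $T$ given $u\notin T$ with $B$ given $u\in B$, so that $T\subset B$.

If $u\in Z$, the two sets are $P_t$ and $Z\cup P_{t+L-z}$, and we use the same list.

If $u\notin Z$, split the two conditional laws by type and by the position of $u$. Given $u\notin T$, each outcome "type 0, position $i$" with $i>t$ has probability $1/K'$. Given $u\in B$, each outcome "type 1, position $i'$" with $i'\le t+L-z$ has probability $1/K'$. The laws therefore split as follows, with the position uniform on each stated interval.

| Probability | $T$ given $u\notin T$ | $B$ given $u\in B$ |
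|---|---|---|
| $(L-z)/K'$ | type 0, $(t,\,t+L-z]$ | type 1, $(t,\,t+L-z]$ |
| $(K-t-L)/K'$ | type 0, $(t+L-z,\,K']$ | type 0, $[1,\,t+L]$ |
| $t/K'$ | type 1, $(t-z,\,K']$ | type 1, $[1,\,t]$ |

In the first line, use the same list. In the second, use Lemma 9 with $j=t$. In the third, use it with $j=t-z$. The four intervals in the last two lines have sizes $K-t-L$, $t+L$, $K-t$ and $t$, all at least $L$.

### 5.4 Clearing denominators

Let $q=\lfloor t/L\rfloor$, so $1\le q\le n-2$. Put $i=\lfloor j/L\rfloor$. The set $P_j$ is uniform on a family of size $\binom ni$ if $L\mid j$, and of size $L(n-i)\binom ni$ otherwise.

For the four values of $j$ used above, $i\in\{q-1,q,q+1\}$. In each case the family size divides $L(n-i)\binom ni=K'\binom{n-1}i$. This in turn divides
$$Q=K'\,q\,(n-q-1)\binom{n-1}{q},$$
because
$$(n-q)\binom{n-1}{q-1}=q\binom{n-1}q,\qquad (q+1)\binom{n-1}{q+1}=(n-q-1)\binom{n-1}q.$$

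Let $\mu$ be $K(t+L)Q$ times the law of $T$, and let $\nu$ be $K(K-t)Q$ times the law of $B$. Both are integral. For each $u$, the two restrictions in Lemma 7 have the same mass $(t+L)(K-t)Q$, and the couplings above supply the transports. Hence
$$F^*\le K(t+L)Q\le K^5\binom{n-1}{q}.$$
Finally, $q\le t/L$ and $n-1-q\le(K-t)/L$. Monotonicity in (3) gives $\binom{n-1}q\le\beta$. ∎

## 6. Proof of Theorem 4

### 6.1 Lower bound

In each block $B$ of a design, fix users $u_0,\dots,u_m$ such that $u_j\in T_{B,u_i}$ whenever $i<j$. They can be chosen greedily: each choice excludes at most $L$ users, and $t+L-mL>0$. Let $f_j$ be the index of the row delivered to $u_j$.

Choose one of the $S$ blocks uniformly at random. Write $H$ for entropy and $u_{>j}=(u_{j+1},\dots,u_m)$. The delivery $(f_j,u_j)$ determines the block, so
$$H(u_j\mid f_j)\ge\ln(S/F).$$
All entries of $u_{>j}$ lie in the $t$-set $T_{f_j}$, so
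$$H(u_{>j}\mid f_j)\le(m-j)\ln t.$$
Consequently,
$$H(u_j\mid u_{>j})\ge H(u_j\mid f_j,u_{>j})\ge\ln(S/F)-(m-j)\ln t.$$
Sum over $j=1,\dots,m$ and use the chain rule:
$$m\ln(S/F)-\binom m2\ln t\le H(u_{>0})\le H(f_0)+H(u_{>0}\mid f_0)\le\ln F+m\ln t.$$
Substituting (2) gives the stated lower bound.

### 6.2 Upper bound

Write $t=(m-1)L+r$ with $1\le r\le L$, and put $p=(m+1)L$. Theorem 3 covers the finitely many $K<p$. For $K\ge p$, partition the users into *cells* with sizes in $[p,2p)$.

**Weights on sequences.** A *piece* is an $L$-subset of a cell. All sequences below consist of pairwise disjoint pieces. For $\sigma=(M_1,\dots,M_j)$ with $j\le m+1$, let $z_i$ be the number of users in the cell of $M_i$ outside $M_1\cup\dots\cup M_{i-1}$. Set
$$\omega(\sigma)=\prod_{i=1}^j\binom{z_i-1}{L-1}^{-1}.$$
This depends only on the number of pieces in each cell, so it is symmetric in the pieces. If $j\le m$, every cell has at least $L$ unused users. Thus, for each user $u$ outside $\sigma$,
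$$\sum_{G\ni u}\omega(\sigma,G)=\omega(\sigma). \tag{12}$$

For a sequence of length $m+1$, let $\theta=L/z_{m+1}$ if its last two pieces lie in the same cell, and $\theta=0$ otherwise. Then $0\le\theta\le1$, and $\theta$ is symmetric in the last two pieces. Since $\frac Lz\binom zL=\binom{z-1}{L-1}$, every $\sigma$ of length $m$ satisfies
$$\sum_G\theta(\sigma,G)\,\omega(\sigma,G)=\omega(\sigma). \tag{13}$$

**Rows and blocks.** The *trimming* of a sequence is the union of all its pieces except the last, together with a uniformly random $r$-subset of the last. Define $\mu$ and $\nu$ by distributing mass according to these random sets.

- Each $\sigma$ of length $m$ contributes mass $(t+L)\omega(\sigma)$ to $\mu$.
- Each $\sigma$ of length $m+1$ contributes *main* mass $L\omega(\sigma)$ and *extra* mass $(L-r)\theta(\sigma)\omega(\sigma)$ to $\nu$.

Let $\Omega_j$ be the total $\omega$-weight of sequences of length $j$, so $\Omega_0=1$. Let $x_j(u)$ be the weight of those containing $u$ in the piece with a prescribed index. By symmetry the index does not matter, and (12) gives
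$$x_1(u)=1,\qquad x_j(u)=\Omega_{j-1}-(j-1)x_{j-1}(u).$$
Thus $x_j(u)$ does not depend on $u$, which proves condition 1 of Lemma 7. Also $\Omega_j=Kx_j/L\le K\Omega_{j-1}$. So $\mu$ has total mass at most $(t+L)K^m$.

**The transport.** Fix $u$. Consider triples $(O,M,G)$, where $O$ is a sequence of $m-1$ pieces, $M$ and $G$ are two further pieces, and $u\in G$. We also write $O$ for the union of its pieces. For each triple put
$$\omega=\omega(O,M,G),\qquad \eta=\frac{L-r}{L}\,\theta(O,M,G)\in[0,1].$$
Recall that $t+L=mL+r$.

The mass of $\mu$ on sets missing $u$ splits into two parts for each triple.

- **Part $\mu_1$: $u$ lies in no piece.** By (12), we allot mass $(mL+r)\omega$, distributed as the trimming of $(O,M)$.
- **Part $\mu_2$: $u$ lies in the last piece and is trimmed away.** The sequence $(O,G)$ contributes mass $(mL+r)\frac{L-r}L\omega(O,G)$ of this kind. Splitting it over $M$ by (13) allots mass $(mL+r)\eta\omega$, supported on subsets of $O\cup G$.

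The mass of $\nu$ on sets containing $u$ splits into three parts for each triple.

- **Part $\nu_1$: main mass with $u$ in one of the first $m$ pieces.** By symmetry this is $mL\omega$, distributed as the union of $G$ and the trimming of $(O,M)$.
- **Part $\nu_2$: all mass with $u$ in the last piece.** This is $\frac rL(L+L\eta)\omega=r(1+\eta)\omega$, supported on supersets of $O\cup M$.
- **Part $\nu_3$: extra mass with $u$ in one of the first $m$ pieces.** Sum over the last piece using (13), and use the symmetry of $\omega$. Each $(O,G)$ receives mass $m(L-r)\omega(O,G)$, supported on supersets of $O\cup G$. Splitting it over $M$ by (13) allots mass $mL\eta\omega$.

Within each triple, transport the following amounts.

| | to $\nu_1$ | to $\nu_2$ | to $\nu_3$ |
|---|---|---|---|
| from $\mu_1$ | $(mL-r\eta)\omega$ | $r(1+\eta)\omega$ | $0$ |
| from $\mu_2$ | $r\eta\omega$ | $0$ | $mL\eta\omega$ |

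All entries are nonnegative, and the row and column sums are the allotted masses. From $\mu_1$ to $\nu_1$, use the same trimming on both sides. In the other three transfers, inclusion follows from the stated supports. This proves condition 2 of Lemma 7.

All cells have fewer than $2p$ users. Hence the values of $\mu$ and $\nu$ have a common denominator $C_0$ depending only on $t$ and $L$. Lemma 7, applied to $C_0\mu$ and $C_0\nu$, gives a design with at most $C_0(t+L)K^m$ rows. ∎
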